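\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\ta}{\theta}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bp}{\bar{p}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

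\begin{document}

\title{\Large\bf Drinfeld polynomials for the Yangians of $\osp(1|2n)$:\\
a proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Molev's classification of the finite-dimensional
irreducible modules over the Yangian of $\osp_{1|2n}$. The $RTT$ relation supplies
a singular vector in the tensor product of such a module with the vector
representation, and this vector allows us to create or remove one root of a Drinfeld
polynomial at a time. All values of $n$ are treated at once, and no classification
result in rank one is used.
\end{abstract}

\section{Introduction}

For a simple Lie algebra $\mathfrak g$, Drinfeld's theorem \cite{d:nr} labels the
finite-dimensional irreducible modules over the Yangian $\Y(\mathfrak g)$ by tuples of
monic polynomials. The existence of the polynomials is a rank one statement which goes
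back to Tarasov \cite{t:im}. It is proved with tensor products of evaluation modules in
\cite[Sec.~3.3]{m:yc}, and by a commutator calculation with the Drinfeld generators in
a recent paper of Gradov and Ilin \cite{gi:fd}.

The orthosymplectic Yangians were defined by Arnaudon {\it et al.} \cite{aacfr:rp}, and
Molev \cite{m:ro,m:ry} showed that the same labelling works for $\Y(\osp_{1|2n})$.
Most of the work lies in the case $n=1$. Its treatment in \cite{m:ro} involves bases
of a family of small Verma modules, formulas for the action of the generators in these
bases, and irreducibility conditions for tensor products of their quotients. In
\cite{m:ry} this case is combined with Tarasov's theorem, a reduction from $n$ to $n-1$,
and a separate construction of the fundamental representations. The result has since
been restated in the Drinfeld presentation \cite{mr:gg}, and its case $n=1$ is an input
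to the classification for $\osp_{2m+1|2n}$ completed by Huang and Lu \cite{hl:fd}.

We replace all these steps by one construction. Let $V$ be a finite-dimensional
irreducible module over the extended Yangian $\X(\osp_{1|2n})$. Up to a scalar factor,
the generator matrix $T(v)$ acts in $V$ by rational functions of $v$. Apply one of its
columns to the highest vector and take the leading term at a point $v=x$. Under an
explicit vanishing condition on the highest weight, the outcome is a singular vector of
known weight in $\CC^{1|2n}\ot V$ (Proposition~\ref{prop:key}). Starting from the
trivial module, this construction produces the fundamental representations. Starting
from an arbitrary $V$, it divides a ratio of two components of the highest weight by a
factor $(u-a)/(u-a-1)$. Each division lowers a nonnegative integer, so the process
stops, and the factors removed make up the Drinfeld polynomial. The only facts we quote
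are the basic properties of the algebra listed in Section~\ref{sec:def}.

Several ingredients are familiar. Obtaining new modules from special values of an
$R$-matrix is the fusion method of \cite{krs:yb}; see \cite{cp:fr} for its relation to
fundamental representations and \cite{nt:it} for the use of the leading Laurent
coefficient as an intertwiner. Lemma~\ref{lem:rat} is a version of Drinfeld's rationality
theorem for $R$-matrices \cite{d:ha}; see also \cite{gtw:mr}. Looking at an extreme
component of a singular vector in a tensor product is a standard device, used in
\cite[Sec.~3.3]{m:yc}. The highest weight formalism, including the consistency conditions
and Proposition~\ref{prop:hw}, and the reduction of sufficiency to fundamental
representations come from \cite{amr:rp,m:ry}; we include proofs of all of them.
What we believe to be new is the criterion of Proposition~\ref{prop:key} and the descent
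based on it.

In the statement below, $L(\la(u))$ is the irreducible module whose highest weight is a
tuple $\la(u)=(\la_1(u),\dots,\la_{n+1}(u))$ of series in $1+u^{-1}\CC[[u^{-1}]]$.

\begin{mthm}[Molev \cite{m:ry}]
Let $n\ge 1$. Up to isomorphism, each finite-dimensional irreducible
$\X(\osp_{1|2n})$-module is one of the modules $L(\la(u))$. We have
$\dim L(\la(u))<\infty$ exactly when there are monic polynomials $P_1(u),\dots,P_n(u)$
such that
\begin{equation}\label{dom}
\frac{\la_{i+1}(u)}{\la_i(u)}=\frac{P_i(u+1)}{P_i(u)},\qquad i=1,\dots,n.
\end{equation}
Passing to these polynomials gives a bijection from the isomorphism classes of
finite-dimensional irreducible $\Y(\osp_{1|2n})$-modules onto the set of all $n$-tuples
of monic polynomials.
\end{mthm}

\section{Definitions and preliminaries}\label{sec:def}

Our conventions agree with \cite{m:ry}. Let $U=\CC^{1|2n}$ have the basis
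$e_1,\dots,e_{2n+1}$, in which $e_{n+1}$ is the only even vector. Write $\bi$ for the
parity of $e_i$ and put $i'=2n+2-i$. Set $\ta_i=1$ if $i\le n+1$ and $\ta_i=-1$
otherwise. The span of the $e_i$ with $i>j$ is denoted by $U_{>j}$. Tensor products obey
the usual sign rule. Modules are $\ZZ_2$-graded and are considered up to a change of
parity.

Define operators on $U\ot U$ by
\begin{equation}\label{PQ}
P(e_i\ot e_j)=(-1)^{\bi\bj}\,e_j\ot e_i,\qquad
Q(e_i\ot e_j)=\de_{ji'}\,(-1)^{\bi}\,\ta_i\sum_{p}\ta_p\,e_p\ot e_{p'}.
\end{equation}
They give a solution of the Yang--Baxter equation \cite{aacfr:rp,zz:rf}, namely
\[
R(u)=1-\frac{P}{u}+\frac{Q}{u-\ka},\qquad \ka=-n-1/2.
\]
The {\em extended Yangian} $\X=\X(\osp_{1|2n})$ is generated by the coefficients, of
parity $\bi+\bj$, of the series $t_{ij}(u)=\de_{ij}+\sum_{r\ge1}t_{ij}^{(r)}u^{-r}$ with
$1\le i,j\le 2n+1$. Its relations are
\begin{equation}\label{RTT}
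R_{12}(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R_{12}(u-v),
\end{equation}
where $T(u)=\sum_{i,j}(-1)^{\bi\bj+\bj}\,e_{ij}\ot t_{ij}(u)$ and the $e_{ij}$ are the
matrix units. If $V$ is an $\X$-module, then $T(u)$ is the even operator on $U\ot V$ with
\begin{equation}\label{col}
T(u)(e_j\ot\eta)=\sum_i e_i\ot t_{ij}(u)\,\eta,
\end{equation}
and \eqref{RTT} is an identity on $U\ot U\ot V$, the subscripts indicating the copies
of $U$ involved. In terms of super-commutators it reads
\begin{align}
[t_{ij}(u),t_{kl}(v)]={}&\frac{(-1)^{\bi\bj+\bi\bk+\bj\bk}}{u-v}
\big(t_{kj}(u)\,t_{il}(v)-t_{kj}(v)\,t_{il}(u)\big)\nonumber\\
&-\frac{\de_{ki'}}{u-v-\ka}\sum_p(-1)^{\bi+\bi\bj+\bj\bp}\,\ta_i\ta_p\,
t_{pj}(u)\,t_{p'l}(v)\label{rel}\\
&+\frac{\de_{lj'}}{u-v-\ka}\sum_p(-1)^{\bj+\bp+\bi\bk+\bj\bk+\bi\bp}\,\ta_j\ta_p\,
t_{kp'}(v)\,t_{ip}(u).\nonumber
\end{align}
If $t_{ij}^{(r)}$ is given degree $r$, then \eqref{rel} shows that the generators
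super-commute modulo terms of lower degree. So $\X$ is spanned by {\em ordered monomials},
in which the generators with $i>j$ come first, those with $i=j$ next, and those with
$i<j$ last.

We take the following standard facts from \cite{aacfr:rp}; see also
\cite[Sec.~3]{ft:oy}.

\smallskip\noindent
(a) The algebra $\X$ has the coproduct $t_{ij}(u)\mapsto\sum_p t_{ip}(u)\ot t_{pj}(u)$.
Each series $f(u)\in1+u^{-1}\CC[[u^{-1}]]$ gives an automorphism
\begin{equation}\label{muf}
T(u)\mapsto f(u)\,T(u),
\end{equation}
and the common fixed points of these automorphisms form the {\em Yangian}
$\Y(\osp_{1|2n})$.

\smallskip\noindent
(b) The coefficients of the series
\begin{equation}\label{cu}
c(u)=\sum_p(-1)^{\bp}\,\ta_p\,t_{1'p}(u-\ka)\,t_{1p'}(u)
\end{equation}
are central, and $\Y(\osp_{1|2n})$ maps isomorphically onto the quotient of $\X$ by the
relation $c(u)=1$.

\smallskip\noindent
(c) The elements $F_{ij}=(-1)^{\bi}\big(t_{ij}^{(1)}-\de_{ij}\,t_{n+1,n+1}^{(1)}\big)$
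satisfy the relations of the standard generators of $\osp_{1|2n}$. Those with
$i,j\ne n+1$ give its even part $\mathfrak{sp}_{2n}$, with positive root vectors $F_{ij}$,
$i<j$, and simple coroots
\begin{equation}\label{coroot}
t_{i+1,i+1}^{(1)}-t_{ii}^{(1)},\qquad i=1,\dots,n.
\end{equation}

\smallskip
The coefficient of $u^{-1}$ in \eqref{rel} gives
$[F_{ii},t_{kl}(v)]=(\de_{ik}-\de_{i'k}-\de_{il}+\de_{i'l})\,t_{kl}(v)$. Hence the element
$H=\sum_{i=1}^n(n+1-i)F_{ii}$ satisfies
\begin{equation}\label{H}
[H,t_{ij}(u)]=(j-i)\,t_{ij}(u).
\end{equation}
Likewise, $t_{ij}(u)$ shifts the eigenvalues of $F_{11}+\dots+F_{nn}$ by $\bi+\bj$
modulo $2$. An ungraded finite-dimensional irreducible module therefore acquires a
$\ZZ_2$-grading, so nothing is lost by our convention on modules.

Finally, by the Yang--Baxter equation, $T(u)\mapsto R(u-x)$ defines an action of $\X$ on
$U$ for each $x\in\CC$. This is the {\em vector representation} $U_x$. For the module
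$U_x\ot V$, the operator \eqref{col} is $R_{12}(u-x)\,T_1(u)$.

\section{Highest weight representations}

Call a vector $\eta$ of an $\X$-module $V$ {\em singular} if $t_{ij}(u)\,\eta=0$ whenever
$i<j$. A {\em highest vector} is a nonzero homogeneous singular vector $\xi$ with
$t_{jj}(u)\,\xi=\la_j(u)\,\xi$ for some scalar series $\la_j(u)$. By \eqref{col}, these
equations amount to
\begin{equation}\label{hv}
T(u)(e_j\ot\xi)\equiv\la_j(u)\,e_j\ot\xi \mod U_{>j}\ot V,\qquad j=1,\dots,2n+1.
\end{equation}
If $\xi$ generates $V$, then $V$ is a {\em highest weight module}.

In that case the ordered monomials and \eqref{H} show that $V=\bigoplus_{d\ge0}V_d$ with
$V_0=\CC\xi$, where $V_d$ is the eigenspace of $H$ whose eigenvalue is that of $\xi$
minus $d$. Thus $V$ has a unique irreducible quotient. Moreover, the components of a
singular vector are singular, and a singular vector in $V_d$ generates a submodule
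contained in $V_d\oplus V_{d+1}\oplus\cdots$. Therefore,
\begin{equation}\label{unique}
\text{if $V$ is irreducible, then all its singular vectors lie in $V_0=\CC\xi$.}
\end{equation}

\begin{prop}\label{prop:cons}
A singular vector $\eta$ satisfies $t_{1'1'}(u-\ka)\,t_{11}(u)\,\eta=c(u)\,\eta$ and
\[
t_{j+1,j+1}(u)\,t_{(j+1)'(j+1)'}(u-\ka-j)\,\eta=t_{j'j'}(u-\ka-j)\,t_{jj}(u)\,\eta,
\qquad j=1,\dots,n.
\]
\end{prop}

\begin{proof}
The first identity is clear from \eqref{cu}. For the second, put $z=u-v-\ka$ and
\[
y_{ij}=t_{ij}(u)\,t_{i'j'}(v)\,\eta,\qquad
\tilde y_{ij}=t_{i'j'}(v)\,t_{ij}(u)\,\eta,\qquad
s_j=\sum_{p\le j}y_{pj},\qquad \tilde s_i=\sum_{p\le i}\tilde y_{ip}.
\]
Let $i\le n$ and $i\le j\le n+1$, and apply \eqref{rel} with $k=i'$ and $l=j'$ to $\eta$.
The first term on the right vanishes because $i<j'$. The two sums reduce to $p\le j$ and
$p\le i$, respectively, and each remaining summand has the sign $-1$. Hence
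\[
z\,(y_{ij}-\de_{ij}\,\tilde y_{jj})=s_j-\tilde s_i.
\]
Now fix $j\le n$, subtract the relation for $(i,j)$ from that for $(i,j+1)$, and sum over
$i=1,\dots,j$. The result is
\[
z\,(s_{j+1}-y_{j+1,j+1}-s_j+\tilde y_{jj})=j\,(s_{j+1}-s_j).
\]
At $v=u-\ka-j$ we have $z=j$, and this becomes $y_{j+1,j+1}=\tilde y_{jj}$.
\end{proof}

For a highest vector put $\mu_i(u)=\la_{i+1}(u)/\la_i(u)$, where $i=1,\dots,n$.
Proposition~\ref{prop:cons} says that the ratios $\la_{j+1}(u)/\la_j(u)$ for
$j=1,\dots,2n$ are, in this order,
\begin{equation}\label{ratios}
\mu_1(u),\ \dots,\ \mu_n(u),\quad
\mu_n(u-\tfrac12),\ \mu_{n-1}(u-\tfrac32),\ \dots,\ \mu_1(u-n+\tfrac12).
\end{equation}
These are the consistency conditions of \cite{m:ry}. They recover all the $\la_j(u)$ from
the {\em highest weight} $\la(u)=(\la_1(u),\dots,\la_{n+1}(u))$.

Conversely, extend any tuple $\la(u)$ by \eqref{ratios}, and let $M(\la(u))$ be the
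module with one generator $\xi$ and relations \eqref{hv}. Its irreducible quotient is
$L(\la(u))$, and any highest weight module of weight $\la(u)$ has $L(\la(u))$ as a quotient.
The module $M(\la(u))$ is always nonzero. Our argument does not need this fact, and we
will deduce it in Remark~\ref{rem:verma}.

\begin{prop}\label{prop:hw}
A finite-dimensional irreducible $\X$-module $V$ has a highest vector, and so it is
isomorphic to some $L(\la(u))$.
\end{prop}

\begin{proof}
Let $W\subset V$ be the eigenspace of $H$ for an eigenvalue with the largest real part.
By \eqref{H}, it consists of singular vectors and is preserved by all $t_{jj}(u)$.
For $i\le k\le n$ relation \eqref{rel} gives
\[
(u-v)\,[t_{ii}(u),t_{kk}(v)]=t_{ki}(v)\,t_{ik}(u)-t_{ki}(u)\,t_{ik}(v).
\]
If $i<k$, the right side vanishes on $W$. If $i=k$, we get
$(u-v+1)[t_{ii}(u),t_{ii}(v)]=0$. So the coefficients of $t_{11}(u),\dots,t_{nn}(u)$
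generate a commutative algebra $\Ac$ of even operators on $W$.

Since $c(u)$ acts by scalars, Proposition~\ref{prop:cons} shows in turn that the
restrictions to $W$ of $t_{1'1'}(u),\dots,t_{n'n'}(u)$ and of
$t_{n+1,n+1}(u)\,t_{n+1,n+1}(u+1/2)$ have coefficients in $\Ac$. The coefficient of
$u^{-r}$ in the last product is $2\,t_{n+1,n+1}^{(r)}$ plus an expression in the
$t_{n+1,n+1}^{(s)}$ with $s<r$. By induction, each $t_{n+1,n+1}^{(r)}$ also acts on $W$ as
an element of $\Ac$. Any homogeneous common eigenvector of $\Ac$ is thus a highest vector.
\end{proof}

\begin{lem}\label{lem:rat}
If $V=L(\la(u))$ is finite-dimensional, then the operator $\la_1(u)^{-1}\,T(u)$ on
$U\ot V$ is a rational function of $u$. In particular, all ratios $\la_j(u)/\la_k(u)$ are
rational.
\end{lem}

\begin{proof}
Put $\overline R(u)=u(u-\ka)R(u)=u^2+u\,(Q-P-\ka)+\ka P$. Consider the equation
\[
\overline R_{12}(u-v)\,S_1(u)\,T_2(v)=T_2(v)\,S_1(u)\,\overline R_{12}(u-v)
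\]
for an even operator $S(u)$ on $U\ot V$ with entries in the field $\CC((u^{-1}))$.
Expanded in powers of $v$, it is a homogeneous linear system with coefficients in
$\CC[u]$, and $T(u)$ is a solution.

Let $A\,u^m$ be the leading term of a nonzero solution. The coefficient of $u^{m+2}$ in
the equation gives $[A_1,T_2(v)]=0$. So the entries of $A$, regarded as operators on $V$,
super-commute with $\X$. They preserve $V_0=\CC\xi$ and hence are scalars; that is,
$A=a\ot1$ for an even operator $a$ on $U$. The coefficient of $v$ in the equation gives
$[P-Q-T_2^{(1)},S_1(u)]=0$, where $T^{(1)}$ is the coefficient of $u^{-1}$ in $T(u)$.
Hence $a\ot1$ commutes with $P-Q$ on $U\ot U$. Now $e_{n+1}$ is an eigenvector of the even
operator $a$, and $P-Q$ takes $e_{n+1}\ot e_i$ to $e_i\ot e_{n+1}$ for $i\ne n+1$. It
follows that $a$ is a scalar.

Thus a nonzero solution has a nonzero diagonal entry at $e_1\ot\xi$. So
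$\la_1(u)^{-1}\,T(u)$ is the only solution for which this entry is $1$. Being the unique
solution of a linear system defined over $\CC(u)$, it has entries in $\CC(u)$.
\end{proof}

To state the key proposition we need some minors of $R(u)$. For $1\le j,k\le2n+1$, let
$R^{jk}(u)$ be the principal submatrix of $R(u)$ on the basis vectors
\[
e_j\ot e_k,\quad e_{j-1}\ot e_{k+1},\quad e_{j-2}\ot e_{k+2},\quad\dots,
\]
continued as long as both indices are in range. It is invertible because $R(\infty)=1$.
Put
\[
\rho_{jk}(u)=\frac{\det R^{jk}(u)}{\det R^{j-1,k+1}(u)},
\]
where an empty determinant is $1$. By Cramer's rule, the vector
$w_{jk}(u)=\rho_{jk}(u)\,R^{jk}(u)^{-1}(e_j\ot e_k)$ has the form
\begin{equation}\label{w}
w_{jk}(u)=e_j\ot e_k+\sum_{p>0}g_p(u)\,e_{j-p}\ot e_{k+p}
\end{equation}
with rational functions $g_p(u)$ regular at infinity. Since $R(u)$ preserves the sum of
the two indices of a basis vector, we have
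\begin{equation}\label{Rw}
R(u)\,w_{jk}(u)\equiv\rho_{jk}(u)\,e_j\ot e_k \mod U_{>j}\ot U.
\end{equation}

\begin{prop}\label{prop:key}
Let $V=L(\la(u))$ be finite-dimensional, $1\le k\le2n+1$ and $x\in\CC$. Suppose that
$\la_j(u)/\la_k(u)$ vanishes at $u=x$ for every $j$ with $k<j\le 2n+1$. Then $U_x\ot V$
contains a highest vector on which each $t_{jj}(u)$ acts by $\rho_{jk}(u-x)\,\la_j(u)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rat}, the vectors $\la_k(v)^{-1}\,T(v)(e_b\ot\xi)$ are rational in $v$.
Let $l$ be the largest $b$ for which this vector has a pole or a nonzero value at $v=x$.
Such an index exists and $l\ge k$, since for $b=k$ the coefficient of $e_k\ot\xi$ is $1$.
Let $r\ge0$ be the order of the pole for $b=l$, and put
\[
\ze_b(v)=(v-x)^r\,\la_k(v)^{-1}\,T(v)(e_b\ot\xi).
\]
Then $\ze=\ze_l(x)$ is a nonzero homogeneous vector, while $\ze_b(x)=0$ for $b>l$.

Multiply \eqref{RTT} by $(v-x)^r\la_k(v)^{-1}$ and apply it to $w_{jl}(u-v)\ot\xi$. Using
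\eqref{w} on the left, and \eqref{Rw} and \eqref{hv} on the right, we obtain
\begin{multline*}
R_{12}(u-v)\,T_1(u)\Big(e_j\ot\ze_l(v)+\sum_{p>0}g_p(u-v)\,e_{j-p}\ot\ze_{l+p}(v)\Big)\\
\equiv\rho_{jl}(u-v)\,\la_j(u)\,e_j\ot\ze_l(v) \mod U_{>j}\ot U\ot V.
\end{multline*}
The functions of $u-v$ are expanded here in powers of $u^{-1}$, with coefficients
polynomial in $v$. So we may set $v=x$, which gives
\begin{equation}\label{zeta}
R_{12}(u-x)\,T_1(u)(e_j\ot\ze)\equiv\rho_{jl}(u-x)\,\la_j(u)\,e_j\ot\ze
\mod U_{>j}\ot U\ot V.
\end{equation}
This is condition \eqref{hv} for the vector $\ze\in U_x\ot V$. It remains to show that
$l=k$.

Write $\ze=\sum_{b\ge q}e_b\ot\eta_b$ with $\eta_q\ne0$. By \eqref{col}, $\eta_b$ is the
value at $x$ of $(v-x)^r\la_k(v)^{-1}\,t_{bl}(v)\,\xi$, so that $q\ge l$ and
$\eta_q\in V_{q-l}$. Take any $i<j$. The part of $T_1(u)(e_j\ot\ze)$ in which the indices
of the two factors $U$ add up to $i+q$ is
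\[
\sum_{p\ge0}\pm\,e_{i-p}\ot e_{q+p}\ot t_{i-p,j}(u)\,\eta_{q+p}.
\]
By \eqref{zeta}, its image under $R_{12}(u-x)$ has no components along the vectors
$e_{i-p}\ot e_{q+p}$ with $p\ge0$. In other words, it is annihilated by the invertible
matrix $R^{iq}(u-x)$. So it is zero, and in particular $t_{ij}(u)\,\eta_q=0$. Thus
$\eta_q$ is singular, and $q=l$ by \eqref{unique}. The inequality $\eta_l\ne0$ means that
$(v-x)^r\la_l(v)/\la_k(v)$ does not vanish at $x$, which by the hypothesis excludes $l>k$.
\end{proof}

Let $\Fc$ be the set of the tuples $\mu=(\mu_1(u),\dots,\mu_n(u))$ attached to highest
vectors of finite-dimensional modules. A tuple $\mu$ determines $\la(u)$ up to a common
factor, which can be changed at will by \eqref{muf}. Therefore $L(\la(u))$ is
finite-dimensional if and only if its tuple lies in $\Fc$. The set $\Fc$ has the
following two properties.

\smallskip\noindent
(F1) It contains $(1,\dots,1)$ and is closed under componentwise multiplication. Indeed,
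$T(u)\mapsto1$ is a representation, and the tensor product of two highest vectors is a
highest vector whose eigenvalues are the products of theirs.

\smallskip\noindent
(F2) If $\mu\in\Fc$, then each $\mu_i(u)=1+m_i\,u^{-1}+\cdots$ is rational and $m_i$ is a
nonnegative integer. Rationality follows from Lemma~\ref{lem:rat}, while $m_i$ is the
eigenvalue of the coroot \eqref{coroot} on a highest vector of a finite-dimensional
$\mathfrak{sp}_{2n}$-module.

\smallskip
For $a\in\CC$ put
\[
\ga_a(u)=\frac{u-a}{u-a-1}=1+u^{-1}+\cdots.
\]
This is the ratio $P(u+1)/P(u)$ for the polynomial $P(u)=u-a-1$. So \eqref{dom} says
that each $\mu_i(u)$ is a finite product of functions $\ga_a(u)$. By the {\em partial
products} of a list $f_1,f_2,f_3,\dots$ we mean $f_1$, $f_1f_2$, $f_1f_2f_3,\dots$.

\begin{cor}\label{cor:moves}
Let $\mu\in\Fc$ and $a\in\CC$. Each of the following operations gives an element
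of $\Fc$.
\begin{itemize}
\item[\rm(i)] Multiply $\mu_1$ by $\ga_a$.
\item[\rm(ii)] For $1\le i<n$, divide $\mu_i$ by $\ga_a$ and multiply $\mu_{i+1}$ by
$\ga_a$, provided that $a$ is a zero of all partial products of
\[
\mu_i(u),\ \mu_{i-1}(u-1),\ \dots,\ \mu_1(u-i+1).
\]
\item[\rm(iii)] Divide $\mu_n$ by $\ga_a$ and, if $n>1$, multiply $\mu_{n-1}$ by
$\ga_{a-1}$, provided that $a$ is a zero of all partial products of
\[
\mu_n(u),\ \mu_n(u-\tfrac12),\ \mu_{n-1}(u-\tfrac32),\ \dots,\ \mu_1(u-n+\tfrac12).
\]
\end{itemize}
\end{cor}

\begin{proof}
We read off the required minors from \eqref{PQ}. If $j<k$ and $k\ne j'$, then $R^{jk}(u)$
is the identity matrix and $\rho_{jk}(u)=1$. If $j\le n$, then $R^{jj'}(u)=1-J/(u-\ka)$,
where $J$ is the $j\times j$ matrix of ones, so its determinant is $1-j/(u-\ka)$. Finally,
$R^{nn}(u)$ and $R^{n+1,n}(u)$ differ from the identity only in the blocks $[1+u^{-1}]$ and
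$\left[\begin{smallmatrix}1&-u^{-1}\\-u^{-1}&1\end{smallmatrix}\right]$, respectively.
Hence
\[
\rho_{jj'}(u)=\frac{u-\ka-j}{u-\ka-j+1}\quad(j\le n),\qquad
\rho_{nn}(u)=1+u^{-1},\qquad \rho_{n+1,n}(u)=1-u^{-2}.
\]

For (ii), apply Proposition~\ref{prop:key} with $k=(i+1)'$ and $x=a-\ka-i$. By
\eqref{ratios}, its hypothesis is the stated vanishing condition. Among
$\la_1(u),\dots,\la_{n+1}(u)$ only $\la_{i+1}(u)$ changes, and it is divided by
$\ga_a(u)$. The same choice with $i=0$ gives (i), the hypothesis being empty. For (iii),
take $k=n$ and $x=a$, and use \eqref{ratios} again. Now $\la_n(u)$ is multiplied by
$\ga_{a-1}(u)$ and $\la_{n+1}(u)$ by $\ga_{a-1}(u)/\ga_a(u)$, while the earlier components
are unchanged.
\end{proof}

We can now prove the Main Theorem. Its first assertion is Proposition~\ref{prop:hw}.

We treat the sufficiency of \eqref{dom} first, since it is used for the converse. Start
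with $(1,\dots,1)$, create $\ga_a$ in the first component by operation (i), and move it to
the right by operation (ii). The proviso holds at each step because all partial products
equal $\ga_a(u)$. So $\Fc$ contains the tuples $(1,\dots,1,\ga_a,1,\dots,1)$ with $\ga_a$
in any position. By (F1) it contains every tuple allowed by \eqref{dom}.

For the necessity, fix $i$. We show by induction on the integer $m_i$ of (F2) that, for
every $\mu\in\Fc$, the component $\mu_i$ is a product of functions $\ga_a$. There is
nothing to prove if $\mu_i=1$. Otherwise write $\mu_i(u)=A(u)/B(u)$ with coprime monic
polynomials of the same degree $d>0$. If $i<n$, let $a$ be any root of $A(u)$. If $i=n$,
observe that
\[
\frac{A(u)}{B(u-\frac12)}=1+\Big(m_n+\frac d2\Big)u^{-1}+\cdots
\]
is not constant, because $m_n\ge0$, and let $a\in\CC$ be a zero of this rational function.
Then $A(a)=0$ and $B(a)\ne0$, so $a$ is a zero both of $\mu_n(u)$ and of
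\[
\mu_n(u)\,\mu_n(u-\tfrac12)=\frac{A(u)}{B(u-\frac12)}\cdot\frac{A(u-\frac12)}{B(u)}.
\]

Consider the partial products in (ii) if $i<n$, and in (iii) if $i=n$. Those which involve
only $\mu_i$ vanish at $a$ by our choice. Each of the others, which are present only when
$i>1$, contains $\mu_{i-1}$ exactly once. We make them vanish at $a$ too by multiplying
$\mu_{i-1}$ by a large power of $\ga_{a-1}$ if $i<n$, or of $\ga_{a-3/2}$ if $i=n$. This
does not affect $\mu_i$, and the tuple stays in $\Fc$ by (F1) and the sufficiency just
proved. Corollary~\ref{cor:moves} now gives an element of $\Fc$ whose $i$-th component is
\[
\mu_i(u)/\ga_a(u)=1+(m_i-1)\,u^{-1}+\cdots.
\]
By (F2) this is impossible if $m_i=0$, so in that case $\mu_i=1$. If $m_i>0$, the
induction hypothesis applies to $\mu_i/\ga_a$. This proves \eqref{dom}.

Finally, by (b), the finite-dimensional irreducible $\Y(\osp_{1|2n})$-modules are those
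finite-dimensional $L(\la(u))$ in which $c(u)$ acts as $1$. They are pairwise
non-isomorphic by \eqref{unique}. The automorphism \eqref{muf} multiplies $c(u)$ by
$f(u-\ka)f(u)$, and every series in $1+u^{-1}\CC[[u^{-1}]]$ has this form for exactly one
$f(u)$. So each $\mu\in\Fc$ corresponds to exactly one such module. The tuples
$\mu\in\Fc$ correspond in turn bijectively to the tuples $(P_1(u),\dots,P_n(u))$, because
a periodic rational function is constant. The Main Theorem is proved.

\begin{remark}\label{rem:verma}
The sufficiency of \eqref{dom} also implies that $M(\la(u))\ne0$ for every $\la(u)$, a fact
usually derived from the Poincar\'e--Birkhoff--Witt theorem. Suppose that $M(\la(u))=0$.
Then there is a finite identity in $\X$ of the form
\[
1=\sum_{i<j,\ r}a_{ijr}\,t_{ij}^{(r)}+\sum_{j,\,r}b_{jr}\big(t_{jj}^{(r)}-\la_j^{(r)}\big),
\]
where $\la_j^{(r)}$ is the coefficient of $u^{-r}$ in $\la_j(u)$. Write the $b_{jr}$ in
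terms of ordered monomials, apply the identity to the highest vector $\xi$ of a
finite-dimensional module $L(\nu(u))$, and take the coefficient of $\xi$. We get
$1=\sum\beta_{jr}\,(\nu_j^{(r)}-\la_j^{(r)})$, where the $\beta_{jr}$ and $\nu_j^{(r)}$
are fixed polynomials in the coefficients of $\nu_1(u),\dots,\nu_{n+1}(u)$.

For $P(u)=u^d+p_1u^{d-1}+\dots+p_d$, the coefficient of $u^{-1}$ in $P(u+1)/P(u)$ is $d$.
For $1\le r\le d$ the coefficient of $u^{-r-1}$ is $-r\,p_r$ plus a polynomial in
$p_1,\dots,p_{r-1}$, so these $d$ coefficients can be prescribed freely. Since $\nu_1(u)$
is arbitrary and the degrees can be any large integers, the weights satisfying
\eqref{dom} are Zariski dense in any finite set of coefficients. Our polynomial identity
therefore holds for $\nu(u)=\la(u)$ as well, where it reads $1=0$.
\end{remark}

\end{document}
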